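# COMPLETELY QUANTUM REPRESENTATIONS

Claude

*Autonomous unpublished manuscript*

# AND THE ORBIT METHOD

**Abstract.** Souriau and Ziegler tried to recognize the representation attached to a coadjoint orbit from the spectra of commuting observables, and Ziegler found that these are not enough. We replace their condition by one inequality, which concerns arbitrary observables and contains no constant or error term. We show that every irreducible unitary representation of a connected amenable Lie group satisfies it for some orbit. Conversely, it characterizes the Borel-Weil representations of compact groups and the Kirillov-Bernat representations of exponential groups, with a boundary condition when the orbit is not closed. Neither polarizations nor recursion enter the characterization.

Contents

0. Introduction
1. Completely quantum representations
2. Existence
3. Compact groups
4. Exponential groups

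## 0. Introduction

THE ORBIT METHOD names the representation $\mathcal Q(X)$ of a coadjoint orbit $X$ by giving a recipe for it. For the Heisenberg group, the Stone-von Neumann theorem also tells us how to recognize the result. Ziegler's thesis [Z96] asks whether other orbits admit such a theorem, and examines a candidate due to Souriau [S88]: commuting observables should have their joint spectrum within their classical range.

This condition lets in too much, even without the compactification that Souriau allows. For a compact group it admits every highest weight below the expected one [Z96, 5.16]. For a nilpotent group it can admit the representation of another orbit [Z96, 4.38]. Ziegler recovers $\mathcal Q(X)$ by adding a different hypothesis in each case: he looks only among sections of the prequantum bundle in the first, and imposes the condition recursively on Mackey's little groups in the second. The search for a direct definition is left open there (after 3.15), and again in [Z14, §3].

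We obtain one by giving up commutativity. Call a unitary representation $U$ of a Lie group $G$, in a space $\mathcal H$, *completely quantum* for a set $X\subset\mathfrak g^*$ if

$$\sum_j\bigl\|(\hat Z_j\otimes 1-1\otimes A_j)\Psi\bigr\|^2\ \ge\ \inf_{x\in X,\ \|u\|=1}\ \sum_j\bigl(\langle x,Z_j\rangle-(u,A_ju)\bigr)^2 \tag{0.1}$$

for all finite families of elements $Z_j\in\mathfrak g$ and hermitian $n\times n$ matrices $A_j$, and all unit vectors $\Psi\in\mathcal H^\infty\otimes\mathbf C^n$. Here $\hat Z$ is the self-adjoint generator of $U(\exp tZ)$, and $u$ runs over $\mathbf C^n$.

For $n=1$ this says that a convex quadratic hamiltonian never has its quantum ground state below its classical minimum. Equivalently (1.7):

> *each quantum state has a classical counterpart, with the same means and no larger variances.*

Taking $n>1$ asks the same after the system has been coupled to an arbitrary finite quantum system. Our results are the following.

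**0.2 Theorem.** *Every irreducible unitary representation of a connected amenable Lie group is completely quantum for some coadjoint orbit. If the group is compact or exponential, then $\mathcal Q(X)$ is completely quantum for $X$.*

**0.3 Theorem.** *Let $X$ be a coadjoint orbit of $G$, and $U$ a nonzero unitary representation.*

(a) *If $G$ is compact and connected, then $U$ is completely quantum for $X$ iff $X$ is integral and $U$ is a multiple of $\mathcal Q(X)$.*

(b) *If $G$ is exponential and $X$ is closed (as always when $G$ is nilpotent), then $U$ is completely quantum for $X$ iff $U$ is a multiple of $\mathcal Q(X)$.*

(c) *If $G$ is exponential with nilradical $\mathfrak n$ and $X$ is arbitrary, then $U$ is a multiple of $\mathcal Q(X)$ iff $U$ is completely quantum for $X$ and no nonzero subrepresentation is so for $(\overline X\setminus X)+\mathrm{orth}(\mathfrak n)$.*

Theorem 0.2 covers all connected solvable Lie groups, type I or not, as well as the Euclid and Galilei groups. Its proof also applies to principal series, holomorphic discrete series and the metaplectic representation (2.6). Two questions remain unanswered. We do not prove uniqueness for the other amenable groups, and we do not know whether nonholomorphic discrete series satisfy (0.1) for any orbit.

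The nearest earlier results are of three kinds. Means alone determine the closed convex hull of the orbit [W89, A92]; this does not separate representations, although moments of all orders do [B01]. Ground state energies have been compared with classical quantities up to constants, by Fefferman and Phong [F83] and, on nilpotent groups, by Helffer and Nourrigat [H85]. For compact groups, Lieb and Simon [L73, S80] obtain exact lower bounds, but on a larger orbit.

Our proofs borrow two ideas. The pointwise estimate of §2.1 is of the same kind as Madelung's splitting of kinetic energy and Kato's diamagnetic inequality [K72]. In §2.2 we maximize a transition probability, as was done in [G82, Z92]. Those papers use the vanishing of its first derivative; we also use the sign of the second.

$$*\quad*\quad*\quad*$$

**Notation.** Representations are unitary and continuous, $\mathcal H^\infty$ is the space of smooth vectors, and scalar products are linear in the second variable. We put $U(\exp tZ)=e^{it\hat Z}$ and extend $Z\mapsto\hat Z$ to $\mathfrak g_{\mathbf C}$ by linearity. As in [Z96], $G(x)$ and $G_x$ are the orbit and stabilizer of $x$, $\mathrm{orth}(\cdot)$ is an annihilator, and $x_{|\mathfrak h}$ a restriction. A connected Lie group is amenable iff its quotient by the radical is compact.

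We shall use the following lemma of Pukánszky [Z96, A.1]. If $\mathfrak a$ is an ideal, if $G(x)$ annihilates $[\mathfrak a,\mathfrak a]$, and if $q=x_{|\mathfrak a}$, then $\mathfrak a\subset\mathfrak g_q$ and

$$\exp(\mathfrak a)(x)=x+\mathrm{orth}(\mathfrak g_q). \tag{0.4}$$

## 1. Completely quantum representations

### 1.1 Elementary properties

It is convenient to give the case $n=1$ of (0.1) a name.

**1.1 Definition.** $U$ *dominates* $X\subset\mathfrak g^*$ if, for all $Z_j\in\mathfrak g$, $c_j\in\mathbf R$ and $\varphi\in\mathcal H^\infty$,

$$\sum_j\|(\hat Z_j-c_j)\varphi\|^2\ \ge\ E\,\|\varphi\|^2,\qquad E=\inf_{x\in X}\sum_j(\langle x,Z_j\rangle-c_j)^2. \tag{1.2}$$

This depends only on the closure of $X$ and on the identity component of $G$. Only the zero representation dominates the empty set.

Let $\mathbf P_n\subset\mathfrak u(n)^*$ be the orbit consisting of the forms $iA\mapsto(u,Au)$, $\|u\|=1$. Since constants can be absorbed in the $A_j$, we have:

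$$U\text{ is completely quantum for }X\iff U\otimes\mathbf C^n\text{ dominates }X\times\mathbf P_n\text{ for all }n, \tag{1.3}$$

where $U\otimes\mathbf C^n$ is regarded as a representation of $G\times\mathbf U(n)$.

If $P$ is a polynomial of degree $\le2$ on $\mathfrak g^*$, we define $\hat P$ by symmetrization. Thus $P\mapsto\hat P$ is linear, and sends $Z^2$ to $\hat Z^2$.

**1.4 Proposition.**

(a) *$U$ dominates $X$ iff $(\varphi,\hat P\varphi)\ge\inf_XP$ for all unit $\varphi\in\mathcal H^\infty$ and all convex $P$ of degree $\le2$. It is enough to check strictly convex $P$.*

(b) *If $U$ dominates $X$, and $Z$ is constant on $X$, then $\hat Z$ is that constant.*

(c) *If the members of a family of representations dominate $X$, so does every representation weakly contained in the family.*

(d) *If $U$ dominates $X$, its restriction to a Lie subgroup $H$ dominates $X_{|\mathfrak h}$.*

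*Statements* (c) *and* (d) *also hold for complete quantumness.*

**Proof.** (a): A strictly convex $P$ is a constant plus a sum of squares of affine functions, so (1.2) applies to it. For convex $P$, apply this to $P+\kappa|x|^2\ge P$ and let $\kappa\to0$. For (b), take $P=\pm Z$.

(c, d): If $f$ runs through an approximate identity in $C_c^\infty(G)$ and $\varphi$ is smooth, then $U(f)\varphi\to\varphi$ and $\hat ZU(f)\varphi\to\hat Z\varphi$. Hence

$$\text{it is enough to check (1.2) on the vectors }U(f)v,\text{ with }v\text{ in a dense subspace.} \tag{1.5}$$

Now $(\hat Z_j-c_j)U(f)=U(f_j)$ with $f_j\in C_c^\infty(G)$. For fixed $f$, therefore, (1.2) says that $U$ sends $\sum_jf_j^**f_j-E\,f^**f$ to a positive operator. This passes to weakly contained representations, whence (c). For (d), apply (1.5) to $H$, with $v$ smooth for $G$. The last sentence follows from (1.3). **q.e.d.**

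**1.6 Corollary.** *Let $U$ dominate an orbit $X$, and let $\mathfrak a$ be a subalgebra with $[\mathfrak a,\mathfrak a]\subset\mathrm{orth}(X)$. Then $U\circ\exp_{|\mathfrak a}$ is a representation of the additive group $\mathfrak a$, with spectrum in the closure of $X_{|\mathfrak a}$. In particular $U$ is quantum for $X$ in the sense of Souriau and Ziegler.*

**Proof.** By (1.4b), $[\mathfrak a,\mathfrak a]$ acts trivially. A point of the spectrum has approximate joint eigenvectors, and we apply (1.4d) and (1.2) to these. **q.e.d.**

### 1.2 Statistical interpretation

**1.7 Proposition.** *$U$ dominates $X$ iff for each unit $\varphi\in\mathcal H^\infty$ there is a probability measure $\mu$ on $\overline X$ such that, for all $Z\in\mathfrak g$,*

$$\int\langle x,Z\rangle\,d\mu=(\varphi,\hat Z\varphi),\qquad\int\langle x,Z\rangle^2\,d\mu\le\|\hat Z\varphi\|^2 .$$

**Proof.** Sufficiency is clear. For necessity, consider the pairs $(m,s)$ of a linear and a quadratic form on $\mathfrak g$ such that some probability measure on $\overline X$ has mean $m$ and second moments $\le s$. They make a convex set. This set is closed, because bounded second moments give tightness and convergence of the means, while Fatou's lemma preserves the inequality.

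A linear functional bounded below on this set has the form $m(Z_0)+\sum_js(Z_j)$. Its infimum there is that of $P=Z_0+\sum_jZ_j^2$ on $X$. By (1.4a) and Hahn-Banach, the set therefore contains the moments of $\varphi$. **q.e.d.**

## 2. Existence

### 2.1 Induced representations

Let $H$ be a closed subgroup of a Lie group $G$. For $Y\subset\mathfrak h^*$ put

$$\mathrm{Ind}\,Y=\{g(x):g\in G,\ x\in\mathfrak g^*,\ x_{|\mathfrak h}\in Y\}.$$

When $Y$ is an orbit, this is the momentum image of the symplectically induced manifold [Z96, 1.13].

**2.1 Proposition.** *If $T$ dominates $Y$, then $\mathrm{Ind}_H^GT$ dominates $\mathrm{Ind}\,Y$. The same holds for complete quantumness.*

**Proof.** We realize the induced representation in functions $\varphi$ on $G$ such that $\varphi(gh)=\delta(h)T(h^{-1})\varphi(g)$, where the positive character $\delta$ makes $\|\varphi(g)\|^2$ a density on $G/H$. By (1.5) we may take $\varphi$ smooth, with compact support modulo $H$. Its values are then smooth vectors for $T$. We shall prove (1.2) at each point $g$, and integration will do the rest.

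Put $Z_j'=\mathrm{Ad}(g^{-1})Z_j$, and let $S$ be the space of real vectors $(s_j)$ such that $\sum_js_jZ_j'\in\mathfrak h$. Choose an orthonormal basis $(s^k)$ of $S$, and write

$$V_k=\sum_js_j^kZ_j',\qquad d_k=\sum_js_j^kc_j .$$

Differentiating the equivariance condition gives

$$\sum_js_j^k\bigl((\hat Z_j-c_j)\varphi\bigr)(g)=(\hat V_k-d_k+i\epsilon_k)\,\varphi(g),$$

where $\hat V_k$ refers to $T$ and the real number $\epsilon_k$ comes from $\delta$. Since $\hat V_k$ is symmetric, dropping $i\epsilon_k$ can only decrease the norm. So Bessel's inequality and the hypothesis give

$$\sum_j\bigl\|\bigl((\hat Z_j-c_j)\varphi\bigr)(g)\bigr\|^2\ \ge\ \inf_{y\in Y}\sum_k(\langle y,V_k\rangle-d_k)^2\ \|\varphi(g)\|^2 . \tag{2.2}$$

The map $s\mapsto\sum_js_jZ_j'$ is injective from $S^\perp$ to $\mathfrak g/\mathfrak h$. Each $y\in Y$ therefore has an extension $x\in\mathfrak g^*$ for which the vector with components $\langle x,Z'_j\rangle-c_j$ lies in $S$. For this extension,

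$$\sum_k(\langle y,V_k\rangle-d_k)^2=\sum_j(\langle g(x),Z_j\rangle-c_j)^2 .$$

So the infimum in (2.2) is at least the number $E$ belonging to $\mathrm{Ind}\,Y$.

For the last assertion, apply the result to $H\times\mathbf U(n)\subset G\times\mathbf U(n)$. **q.e.d.**

### 2.2 A maximum principle

**2.3 Definition.** A cyclic unit vector $w\in\mathcal H^\infty$ is *coherent* if:

(a) the space $\mathfrak p$ of all $Z\in\mathfrak g_{\mathbf C}$ having $w$ as an eigenvector satisfies $\mathfrak p+\bar{\mathfrak p}=\mathfrak g_{\mathbf C}$;

(b) every sequence in $U(G)w$ has a subsequence converging weakly to a multiple, possibly zero, of a vector in $U(G)w$.

Its *momentum* is the point $x\in\mathfrak g^*$ defined by $\langle x,Z\rangle=(w,\hat Zw)$.

**2.4 Theorem.** *If $U$ has a coherent vector with momentum $x$, then $U$ is completely quantum for $G(x)$.*

**Proof.** If $w$ is coherent, so is $w\otimes u$ for $G\times\mathbf U(n)$, for any unit $u\in\mathbf C^n$. By (1.3) it is therefore enough to show that $U$ dominates $G(x)$.

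Fix $Z_j$, $c_j$ and $E$ as in (1.2), and let $B$ be the Friedrichs extension of $\sum_j(\hat Z_j-c_j)^2$. We must show that $B\ge E$. We work with the norm

$$|v|=\sup_{g\in G}|(U(g)w,v)| ,$$

in which the supremum is attained, by (2.3b).

Let $v\ne0$, and let the supremum be attained at $w'=U(g)w$. For $Z\in\mathfrak g$ and $c\in\mathbf R$, the smooth function

$$f(t)=\frac{(e^{-it(\hat Z-c)}w',v)}{(w',v)}$$

satisfies $|f(t)|\le1=f(0)$. We draw two consequences.

First, $f'(0)$ is imaginary. This means that $\xi(Z)=(\hat Zw',v)/(w',v)$ is real for all $Z\in\mathfrak g$. If $Z_1+iZ_2\in\mathrm{Ad}(g)\mathfrak p$, then $w'$ is an eigenvector of $\hat Z_1+i\hat Z_2$, with eigenvalue $\langle g(x),Z_1+iZ_2\rangle$. Taking the scalar product with $v$ and separating real and imaginary parts, we find that $\xi$ agrees with $g(x)$ on $Z_1$ and $Z_2$. By (2.3a) these elements span $\mathfrak g$, so $\xi=g(x)$.

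Secondly, $(|f|^2)''(0)\le0$, that is, $-\mathrm{Re}\,f''(0)\ge|f'(0)|^2$. In other words,

$$\mathrm{Re}\,\frac{((\hat Z-c)^2w',v)}{(w',v)}\ \ge\ (\langle g(x),Z\rangle-c)^2 . \tag{2.5}$$

Now take $v=(B+1)^{-1}v_0$. As $w'$ is smooth, we have $(w',v_0)=((B+1)w',v)$. Summing (2.5) over $j$ then gives

$$|v_0|\ \ge\ |(w',v_0)|\ \ge\ (E+1)\,|v| .$$

Iterating, we get $|(B+1)^{-k}v_0|\le(E+1)^{-k}|v_0|$ for all $k$. For $v_0\in U(G)w$ this implies

$$(v_0,(B+1)^{-k}v_0)\le(E+1)^{-k}\qquad\text{for all }k,$$

so the spectral measure of $B$ in $v_0$ is carried by $[E,\infty)$. Since these vectors $v_0$ are total, $B\ge E$. **q.e.d.**

**2.6 Examples.** (a) A highest weight vector of a compact connected group is coherent, and its momentum is its weight. So the Borel-Weil representation $\mathcal Q(X)$ is completely quantum for $X$.

(b) A character is coherent. For an exponential group, $\mathcal Q(X)$ is induced from a character $e^{ix}$ of a subgroup $H$ such that $x+\mathrm{orth}(\mathfrak h)\subset X$ [B72, ch. VI]. By (2.1) it is completely quantum for $X$. This proves the second sentence of Theorem 0.2.

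(c) The extreme weight vector of a unitary highest weight module of a simple Lie group is coherent; condition (2.3b) is the Howe-Moore theorem [H79]. This covers the holomorphic discrete series and the two halves of the metaplectic representation. The orbit obtained is the elliptic one through the extreme weight.

(d) Combining (a) with (2.1) covers the unitary principal series of a minimal parabolic subgroup, with $\mathrm{Ind}\,Y$ as classical set. It also covers the massive representations of the Poincaré group.

(e) Consider $N$ spins of size $s$, with hamiltonian $\sum_{i\ne j}J_{ij}\,\mathbf S_i\cdot\mathbf S_j$, and choose $\lambda$ so that the symmetric matrix $J+\lambda\mathbf 1$ is positive. Let $E_{\rm cl}$ be the classical minimum over vectors of length $s$. Adding $\lambda\sum_i\mathbf S_i^2$ makes the hamiltonian convex, so (a) shows that the ground state energy is at least $E_{\rm cl}-\lambda Ns$.

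### 2.3 Amenable groups

We recall two facts of Mackey theory.

(i) Let $A$ be a closed abelian normal subgroup and $U$ an irreducible representation. Suppose that the spectral measure of $U_{|A}$ is carried by a closed invariant set in which the orbits are locally closed. Then $U=\mathrm{Ind}_{G_q}^GT$, where $q$ lies in this set, $T$ is irreducible, and $A$ acts in $T$ by the character $q$ [F88].

(ii) The restriction of an irreducible representation of a Lie group to a closed normal subgroup is weakly equivalent to the family of conjugates of one irreducible representation [G78, Cor. 19].

**Proof of Theorem 0.2.** Let $U$ be irreducible. We show by induction on $\dim G$ that $U$ is completely quantum for an orbit which annihilates the kernel of $Z\mapsto\hat Z$. We may take $G$ simply connected. If the kernel is nonzero we pass to the quotient, so we may also assume that it is zero. Then the center $\mathfrak z$ of $\mathfrak g$ has dimension $\le1$.

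We shall use the fact that the radical $R$ acts on each irreducible real $G$-module by real or complex scalars, since $[\mathfrak g,\mathfrak r]$ acts trivially there.

*Case 1: $\mathfrak g$ has a noncentral abelian ideal.* Choose such an ideal $\mathfrak a\supset\mathfrak z$ with $\mathfrak a/\mathfrak z$ irreducible. The spectrum of $\mathfrak a$ lies in the affine space of all forms extending the central character, on which $R$ acts by maps $z\mapsto\alpha z+\beta$.

Let us check that the $G$-orbits there are locally closed. The infinitesimal translations coming from $\mathfrak r$ make an invariant subspace, which is everything or zero. In the first case $G$ is transitive. In the second, the image of $R$ is abelian. It is then either trivial, or a closed group of scalars about a unique fixed point, acting properly away from that point. As $G/R$ is compact, the claim follows.

So $U=\mathrm{Ind}_{G_q}^GT$ by (i). We have $G_q\neq G$, since otherwise $\mathfrak a$ would act by scalars and be central. The identity component $H$ of $G_q$ is thus an amenable group of smaller dimension. By (ii), $T_{|H}$ is weakly equivalent to the conjugates of an irreducible representation $T_0$.

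By induction, $T_0$ is completely quantum for an orbit $Y$ annihilating $\mathfrak a\cap\mathrm{Ker}(q)$. This subspace contains $[\mathfrak h,\mathfrak a]$, so $Y_{|\mathfrak a}$ is a point, and this point is $q$ by (1.4b). By (1.4c), $T$ is completely quantum for $G_q(Y)$. By (2.1), $U$ is completely quantum for $\mathrm{Ind}\,G_q(Y)$, which is a single orbit by (0.4).

*Case 2: every abelian ideal is central.* Let $\mathfrak n$ be the nilradical. If $\mathfrak n\neq\mathfrak z$, take an ideal $\mathfrak b$ between the two with $\mathfrak b/\mathfrak z$ irreducible. Then $[\mathfrak n,\mathfrak b]\subset\mathfrak z$, and as $\mathfrak b$ is not abelian, the bracket is a symplectic form on $\mathfrak b/\mathfrak z$. So $\mathfrak n$ is the sum of $\mathfrak b$ and of its centralizer in $\mathfrak n$, which is an ideal and in which we can repeat the argument.

It follows that $\mathfrak n$ is a Heisenberg algebra or equals $\mathfrak z$, and that $V=\mathfrak n/\mathfrak z$ is a direct sum of irreducible symplectic modules. On each of these the scalars by which $R$ acts have modulus 1. Hence $G$ preserves a compatible complex structure on $V$.

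Let $\mathfrak d$ be the stabilizer of a form on $\mathfrak n$ extending the central character. Then $\mathfrak g=\mathfrak d+\mathfrak n$ and $\mathfrak d\cap\mathfrak n=\mathfrak z$. Since $\mathfrak g/\mathfrak n$ is reductive, we have $\mathfrak d=\mathfrak k\oplus\mathfrak d_0$ with $\mathfrak k$ compact semisimple and $[\mathfrak d_0,\mathfrak d_0]\subset\mathfrak z$. The Stone-von Neumann theorem now gives

$$\mathcal H=\mathcal F\otimes\mathcal H_1\otimes\mathcal H_2 .$$

Here $\mathcal F$ is the Fock space of $V$. On it $\mathfrak n$ acts irreducibly, and $\mathfrak d$ acts by second quantization, killing the vacuum. The factor $\mathcal H_1$ is an irreducible $\mathfrak k$-module. The factor $\mathcal H_2$ is an irreducible module for $\mathfrak d_0$, hence another Fock space (possibly $\mathbf C$) twisted by a character.

Let $w$ be the tensor product of the two vacua and a highest weight vector. It is an eigenvector of all annihilation operators, of the center of $\mathfrak d_0$, and of a Borel subalgebra of $\mathfrak k_{\mathbf C}$; this gives (2.3a). Condition (2.3b) holds because Weyl translates of a vacuum tend weakly to zero at infinity. So Theorem 2.4 applies. **q.e.d.**

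**2.7 Remark.** The recursion just used is the usual one [A71, P78], and the orbits come without any 'rho-shift'. This is forced. For spin $s$, the sphere of radius $s+\frac12$ violates (1.2), because $s(s+1)<(s+\frac12)^2$.

## 3. Compact groups

In this Chapter $G$ is compact and connected. We fix a maximal torus, and an invariant scalar product which identifies $\mathfrak t^*$ with a subspace of $\mathfrak g^*$.

**Proof of Theorem 0.3(a).** Sufficiency is (2.6a). Conversely, let $U$ be completely quantum for $X$, and let $V$ be an irreducible summand, with highest weight $\lambda$. We must show that $\lambda\in X$. Write $r$ for the common norm of the points of $X$.

Apply (1.2) to a highest weight vector, with $(Z_j)$ a basis of $\mathfrak t$ and $c_j=\langle\lambda,Z_j\rangle$. The left-hand side vanishes and $X$ is compact, so

$$\text{some }x\in X\text{ has }x_{|\mathfrak t}=\lambda . \tag{3.1}$$

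Next take for $\mathbf C^n$ the conjugate space $\bar V$, for $(Z_j)$ a basis of $\mathfrak g$, and for $A_j$ the operator conjugate to $\hat Z_j$. The $G$-invariant unit vector $\Psi\in V\otimes\bar V$ makes the left-hand side of (0.1) vanish. So there are $x'\in X$ and a unit vector $v\in V$ such that

$$\langle x',Z\rangle=(v,\hat Zv)\qquad\text{for all }Z\in\mathfrak g .$$

After conjugation we may assume that $x'\in\mathfrak t^*$. Then $x'$ is a convex combination of weights of $V$, and these have norm at most $|\lambda|$. Hence $r\le|\lambda|$.

But $\lambda$ is the orthogonal projection of the point $x$ in (3.1), whose norm is $r$. Therefore $x=\lambda$. **q.e.d.**

**3.2 Remark.** Step (3.1) uses commuting observables only, and is the source of Ziegler's bound $\lambda\le\mu$ [Z96, 5.16]. The opposite bound, for which he needed a separate hypothesis, comes here from an entangled state.

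## 4. Exponential groups

In this Chapter $G$ is exponential, with nilradical $\mathfrak n\supset[\mathfrak g,\mathfrak g]$. We use the following facts from [B72, ch. I and VI].

- Connected subgroups $H$ are closed and exponential, and $G$ is of type I.
- An irreducible subquotient of the $\mathfrak h$-module $\mathfrak g$ is either a real line, or a complex line on which $\mathfrak h$ acts by $(1+i\kappa)\mu$, with $0\neq\mu\in\mathfrak h^*$ and $0\ne\kappa\in\mathbf R$. The ideal $\mathfrak n\cap\mathfrak h$ acts trivially on it.
- In the dual of an ideal, stabilizers are connected and orbits are locally closed.
- In the situation of (0.4), $\mathcal Q(G(x))=\mathrm{Ind}_{G_q}^G\mathcal Q(G_q(x_{|\mathfrak g_q}))$. (See also [Z96, 4.36].)

Only the case $n=1$ of (0.1) will be needed as a hypothesis.

### 4.1 Contraction to a flat model

**4.1 Theorem.** *Let $L\subset\mathfrak g^*$ be closed and invariant. If $\mathcal Q(G(x))$ dominates $L$, then $x$ lies in the closed convex hull of $L\cap(x+\mathrm{orth}(\mathfrak n))$.*

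The plan is to descend through little groups by concentrating states near a point of each base. The little group may act nontrivially on the tangent space there, so we must keep track of these tangent spaces.

**Proof.** **A. Stages.** A *stage* consists of:

- a connected subgroup $H$;
- an ideal $\mathfrak z$ of $\mathfrak h$, contained in $\mathfrak n$, such that $H$ fixes $x_{|\mathfrak z}$;
- a closed $H$-invariant set $M\subset\mathfrak h^*$ whose points agree with $x$ on $\mathfrak z$;
- an $\mathfrak h$-module $W=\bigoplus W_i$, where $W_i$ is $\mathbf R$ or $\mathbf C$. We require that $\mathfrak h$ act on $W_i$ by scalars which are never nonzero and purely imaginary, and that $\mathfrak n\cap\mathfrak h$ act trivially.

These data are subject to conditions (4.2) and (4.3) below. The first is:

$$\text{every }y\in\mathfrak g^*\text{ such that }y_{|\mathfrak h}\in M\text{ belongs to }L. \tag{4.2}$$

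To state the second, write $v=(\sigma,p)$ for the points of $T^*W$, and define $J(v)\in\mathfrak h^*$ by $\langle J(v),Z\rangle=\langle p,Z\sigma\rangle$. In $L^2(W)$, let $\hat\sigma$ be multiplication by $\sigma$, let $\hat p=i\,\partial/\partial\sigma$, and let $\hat J_Z$ be the symmetrization of $\langle p,Z\sigma\rangle$. Put $U_H=\mathcal Q(H(x_{|\mathfrak h}))$.

We quantize polynomials of degree $\le2$ on $\mathfrak h^*\times T^*W$ by symmetrization, in $U_H\otimes L^2(W)$, letting $Z\in\mathfrak h$ act by $\hat Z\otimes1+1\otimes\hat J_Z$. The second condition is:

$$(u\otimes\psi,\ \hat P\,u\otimes\psi)\ \ge\ \inf_{y\in M,\ v\in T^*W}P\bigl(y+J(v),\,v\bigr) \tag{4.3}$$

for all convex $P$, all smooth unit vectors $u$ of $U_H$, and all products $\psi$ of unit vectors $\psi_i\in C_c^\infty(W_i)$. As in (1.4a), it is enough to check strictly convex $P$.

By hypothesis, $(H,\mathfrak z,M,W)=(G,0,L,0)$ is a stage. We shall show that whenever $\mathfrak z\ne\mathfrak n\cap\mathfrak h$, there is another stage for which $(\mathfrak n\cap\mathfrak h)/\mathfrak z$ has smaller dimension.

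**B. The next stage.** Choose an ideal $\mathfrak a$ of $\mathfrak h$ with $\mathfrak z\subset\mathfrak a\subset\mathfrak n$ and $\mathfrak a/\mathfrak z$ irreducible. Then $[\mathfrak a,\mathfrak a]\subset\mathfrak z$, and $\langle x,[\cdot,\cdot]\rangle$ is an $H$-invariant 2-form on $\mathfrak a/\mathfrak z$. This form vanishes, since $\mathfrak a/\mathfrak z$ is either a line or a plane on which $H$ does not preserve area. So (0.4) applies to every $y\in\mathfrak h^*$ which agrees with $x$ on $\mathfrak z$. Put

$$q=x_{|\mathfrak a},\qquad H'=H_q,\qquad\mathfrak z'=\mathfrak a,\qquad M'=\{y_{|\mathfrak h'}:y\in M,\ y_{|\mathfrak a}=q\}.$$

By (0.4), any $y\in\mathfrak h^*$ such that $y_{|\mathfrak h'}\in M'$ lies in $M$. Hence $M'$ is closed and satisfies (4.2). It remains to define $W'$ and to prove (4.3).

We have $U_H=\mathrm{Ind}_{H'}^HU_{H'}$. Choose a supplement $\mathfrak s$ of $\mathfrak h'$ in $\mathfrak h$, of dimension $d$, and trivialize the induced bundle near the origin by the section $s\mapsto\exp s$, $s\in\mathfrak s$. In $L^2(\mathfrak s)\otimes U_{H'}$ the generators take the form

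$$\hat Z=i\bigl(\xi_Z(s)\cdot\partial_s+\tfrac12\,\mathrm{div}\,\xi_Z(s)\bigr)+\widehat{\zeta_Z(s)} .$$

Here $\xi_Z$ is the vector field of $Z$ on $H/H'$, and $\zeta_Z$ is a smooth function with values in $\mathfrak h'$. We note three special cases:

- For $Z\in\mathfrak h'$ we have $\zeta_Z(0)=Z$ and $\xi_Z(0)=0$, and the derivative of $\xi_Z$ at $0$ is the action of $Z$ on $\mathfrak h/\mathfrak h'\simeq\mathfrak s$.
- For $S\in\mathfrak s$ we have $\xi_S(0)=S$.
- For $a\in\mathfrak a$, $\hat a$ is multiplication by $\langle\exp(s)(q),a\rangle$.

Given unit vectors $\psi'\in C_c^\infty(\mathfrak s)$ and $u$, with $u$ smooth for $U_{H'}$, put $u_t(s)=t^{-d/2}\psi'(s/t)\,u$. For small $t>0$ this is a smooth unit vector of $U_H$. In the rescaled variable $\sigma'=s/t$ we obtain the following limits in norm, as $t\to0$:

$$\begin{aligned}
\hat Zu_t&\to\psi'\otimes\hat Zu+\hat J'_Z\psi'\otimes u&&(Z\in\mathfrak h'),\\
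t\,\hat Su_t&\to\langle\hat p',S\rangle\psi'\otimes u&&(S\in\mathfrak s),\\
t^{-1}(\hat a-\langle q,a\rangle)u_t&\to\langle\sigma'(q),a\rangle\,\psi'\otimes u&&(a\in\mathfrak a).
\end{aligned} \tag{4.4}$$

In these formulas $J'$ and $p'$ refer to the $\mathfrak h'$-module $\mathfrak h/\mathfrak h'$.

Let $\mathcal A\subset\mathfrak a^*$ be the affine line or plane of all extensions of $x_{|\mathfrak z}$. There are two cases.

*Case 1: $H'=H$, or $\mathfrak h'$ acts trivially on $\mathcal A$.* Then $\mathfrak h'$ is an ideal, so $J'=0$. We take $W'=W$. Given a strictly convex $P'$ on $\mathfrak h'^*\times T^*W$, put

$$P_t(\eta,v)=P'(\eta_{|\mathfrak h'},v)+t^{-1}\,|\eta_{|\mathfrak a}-q|^2 .$$

By (4.4), the expectation of $\hat P_t$ in $u_t\otimes\psi$ tends to the expectation $e$ of $\hat P'$ in $u\otimes\psi$. So (4.3) provides $y_t\in M$ and $v_t$ such that $P_t(y_t+J(v_t),v_t)\le e+o(1)$.

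Since $P'$ is proper and bounded below, $v_t$ and $y_{t|\mathfrak h'}$ remain bounded, while $y_{t|\mathfrak a}\to q$. Pass to a convergent subsequence. If $H'=H$, the limit of $y_t$ lies in $M'$. Otherwise the points of $\mathcal A$ near $q$ still have stabilizer $\mathfrak h'$. By (0.4) we can then change $y_t$ within $M$ so that it vanishes on $\mathfrak s$, without changing $y_{t|\mathfrak h'}$. As $M$ is closed, the limit of $y_{t|\mathfrak h'}$ again lies in $M'$. This proves (4.3) for the new stage.

*Case 2: $H'\ne H$, and $\mathfrak h'$ acts nontrivially on $\mathcal A$.* Then $\mathfrak h'$ acts irreducibly on $T_q\mathcal A$, since in the plane case its nonzero scalars are not real. The nonzero submodule $\mathfrak h(q)$ is therefore all of $T_q\mathcal A$. So $s\mapsto\exp(s)(q)$ is a local diffeomorphism from $\mathfrak s$ to $\mathcal A$, and $\mathfrak h/\mathfrak h'\simeq(\mathfrak a/\mathfrak z)^*$. We take $W'=W\oplus\mathfrak h/\mathfrak h'$.

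Fix a supplement of $\mathfrak z$ in $\mathfrak a$. Define affine functions $\sigma'_t$ and $p'_t$ of $\eta\in\mathfrak h^*$ by

$$t\,\sigma'_t(q)=\eta-q\ \text{ on this supplement},\qquad p'_t=t\,\eta_{|\mathfrak s}.$$

Given a strictly convex $P'$ on $\mathfrak h'^*\times T^*W'$, put

$$P_t(\eta,v)=P'(\eta_{|\mathfrak h'},\,v,\,\sigma'_t,\,p'_t).$$

By (4.4), the expectation of $\hat P_t$ in $u_t\otimes\psi$ tends to the expectation $e$ of $\hat P'$ in $u\otimes\psi\otimes\psi'$. (Note that $\hat J_a=0$ and $t\hat J_S\psi\to0$.) Choose $y_t$ and $v_t$ as in Case 1, and evaluate $\sigma'_t$ and $p'_t$ at $\eta_t=y_t+J(v_t)$. Then $v_t$, $y_{t|\mathfrak h'}$, $\sigma'_t$ and $p'_t$ are bounded. In particular $y_t=O(1/t)$.

Solve $\exp(s_t)(q)=y_{t|\mathfrak a}$ for $s_t\in\mathfrak s$, so that $s_t=t\sigma'_t+O(t^2)$. The form $y'_t=\exp(-s_t)(y_t)_{|\mathfrak h'}$ belongs to $M'$, and for $Z\in\mathfrak h'$ we have

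$$\langle y_t',Z\rangle=\langle y_t,Z\rangle+\langle y_t,[s_t,Z]\rangle+O(t)=\langle y_t,Z\rangle-\langle p'_t,Z\sigma'_t\rangle+O(t).$$

Thus $\eta_{t|\mathfrak h'}=y'_t+J(v_t)_{|\mathfrak h'}+J'(\sigma'_t,p'_t)+O(t)$. The infimum in (4.3), taken for the new stage and $P'$, is therefore at most $e$, as required.

**C. The last stage.** After finitely many steps we have $\mathfrak z=\mathfrak n\cap\mathfrak h\supset[\mathfrak h,\mathfrak h]$. Let $\mathfrak c$ be the stabilizer of $x_{|\mathfrak h}$ in $\mathfrak h$. Any $y\in\mathfrak h^*$ which agrees with $x$ on $\mathfrak z$ then has orbit $y+\mathrm{orth}(\mathfrak c)$. By (2.6b) and (1.4b), each $Z\in\mathfrak c$ acts in $U_H$ as the scalar $\langle x,Z\rangle$.

Fix $Z\in\mathfrak c$, and let it act on $W_i$ by the scalar $\lambda_i$. Identify $W_i$ with its dual by the euclidean product. Whenever $\lambda_i\neq0$ we have $\mathrm{Re}\,\lambda_i\ne0$. We then let $\epsilon_i$ be the sign of $\mathrm{Re}\,\lambda_i$ and put $b_i=p_i+\epsilon_i\sigma_i$, so that

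$$\langle p_i,\lambda_i\sigma_i\rangle=\langle b_i,\lambda_i\sigma_i\rangle-|\mathrm{Re}\,\lambda_i|\,|\sigma_i|^2 .$$

For $k$ large, the quadratic form $k\sum_i|b_i|^2-\langle J(v),Z\rangle$ is therefore nonnegative. (The sum is over those $i$ with $\lambda_i\neq0$.) So we may apply (4.3) to

$$P(\eta,v)=\langle\eta,Z\rangle+k\sum_i|b_i|^2-\langle J(v),Z\rangle .$$

The terms in $J$ cancel on both sides, and we are left with

$$\langle x,Z\rangle+k\sum_i\|\hat b_i\psi_i\|^2\ \ge\ \inf_{y\in M}\langle y,Z\rangle .$$

If $\psi_i=e^{i\epsilon_i|\sigma|^2/2}\phi_i$, then $\|\hat b_i\psi_i\|=\|\nabla\phi_i\|$, which can be made as small as we please. Hence $\langle x,Z\rangle\ge\inf_M\langle\,\cdot\,,Z\rangle$ for all $Z\in\mathfrak c$.

As $M$ is stable under translation by $\mathrm{orth}(\mathfrak c)$, it follows that $x_{|\mathfrak h}$ lies in the closed convex hull of $M$. Finally, the differences $y-x_{|\mathfrak h}$, for $y\in M$, vanish on $\mathfrak n\cap\mathfrak h$. They can therefore be extended, in a linear way, to forms $\beta\in\mathrm{orth}(\mathfrak n)$, and $x+\beta\in L$ by (4.2). **q.e.d.**

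### 4.2 Uniqueness

**4.5 Lemma.** *Let $X=G(x)$ and $f=x_{|\mathfrak n}$. Then:*

(a) *$X\cap(x+\mathrm{orth}(\mathfrak n))$ is an affine subspace;*

(b) *$\overline X\setminus X$ projects into the closed set $\overline{G(f)}\setminus G(f)$.*

**Proof.** (a): The intersection is $G_f(x)$. Since $G$ fixes every point of $\mathrm{orth}(\mathfrak n)$, the map $g\mapsto g(x)-x$ is a morphism from the connected group $G_f$ to this vector space. Its image is thus a linear subspace.

(b): Suppose that $g_k(x)\to x'$ and $x'_{|\mathfrak n}\in G(f)$. We must show that $x'\in X$, and we may assume that $x'_{|\mathfrak n}=f$. As $G(f)$ is locally closed, we can write $g_k=e_kh_k$ with $e_k\to e$ and $h_k\in G_f$. Then $h_k(x)\to x'$, so $x'\in X$ by (a). **q.e.d.**

**Proof of Theorem 0.3(b, c).** Put $F=(\overline X\setminus X)+\mathrm{orth}(\mathfrak n)$. This is empty when $X$ is closed, so (b) is a special case of (c).

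The multiples of $\mathcal Q(X)$ are completely quantum for $X$, by (2.6b). If $x\in X$, then the closure of $F$ misses $x+\mathrm{orth}(\mathfrak n)$, by (4.5b). So Theorem 4.1 shows that no nonzero multiple of $\mathcal Q(X)$ dominates $F$.

Conversely, let $U$ be completely quantum for $X$, and let $\mathcal Q(G(x'))$ be weakly contained in $U$. By (1.4c) and Theorem 4.1, $x'$ lies in the closed convex hull of the set

$$C=\overline X\cap(x'+\mathrm{orth}(\mathfrak n)),$$

which in particular is not empty. If $C$ meets $X$, then by (4.5) it is an affine subspace contained in $X$, and so $x'\in X$. If not, then $x'\in F$, and $\mathcal Q(G(x'))$ is completely quantum for $F$.

Since $G$ is of type I, $U$ is therefore the sum of a multiple of $\mathcal Q(X)$ and a direct integral of representations which are completely quantum for $F$. The second summand is completely quantum for $F$ by (1.4c), so the hypothesis of (c) makes it vanish. **q.e.d.**

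For nilpotent groups we have $\mathrm{orth}(\mathfrak n)=0$, and Theorem 4.1 treats all closed sets at once:

**4.6 Corollary.** *Let $G$ be nilpotent and $L\subset\mathfrak g^*$ closed and invariant. Then $U$ is completely quantum for $L$ iff every irreducible representation weakly contained in $U$ has its orbit in $L$.*

**4.7 Remark.** Together with (1.4c), this shows that the $\mathcal Q(X)$ with $X\subset L$ make a closed subset of the unitary dual. We thus recover Brown's theorem [B73] that the inverse of Kirillov's map is continuous.

**4.8 Example.** The six-dimensional nilpotent group of [Z96, 4.38] has orbits $X_c$, on which $e_1=1$ and $e_6=\frac12e_3^2-e_2e_4+c$. Ziegler shows that for $\bar c>c$, the representation $\mathcal Q(X_{\bar c})$ passes every test by commuting observables for $X_c$. Consider however the convex hamiltonian

$$P=-e_6+\tfrac12(e_2^2+e_3^2+e_4^2).$$

On $X_c$ it equals $-c+\frac12(e_2+e_4)^2$, whose minimum is $-c$. In $\mathcal Q(X_{\bar c})$ the same identity holds with $\bar c$ in place of $c$, and $\hat e_2+\hat e_4$ has spectrum $\mathbf R$. So the spectrum of $\hat P$ reaches down to $-\bar c<-c$, and this single test rejects the representation.

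**4.9 Remark.** Part C of the proof of (4.1) rests on a lagrangian subspace, $\{b_i=0\}$, on which $\langle J,Z\rangle$ is negative definite in the planes where $Z$ acts. This choice is no longer available when $\lambda_i$ is purely imaginary, and that is where our method stops for nonexponential solvable groups.
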